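\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hn}{\mathcal{H}_n}
\newcommand{\wg}{\widehat g}
\newcommand{\wh}{\widehat h}
\newcommand{\wm}{\widehat m}
\newcommand{\Atan}{\operatorname{atan2}}

\title{A short proof of the adaptive rate for warped kernel\\ regression with circular responses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen, Pham Ngoc and Rivoirard obtained the adaptive pointwise rate of a warped kernel estimator of a circular regression function. We prove their theorem in about one page, with no analysis of the arctangent, no distinction of cases and a single exponential moment. The proof also gives more: the bound depends on the conditional mean resultant length instead of the distance to the coordinate axes, and smaller tuning constants are allowed. A ratio is inverted in the original definition of the bandwidth grid. We treat the printed and the corrected grids together, and show that for some kernels a correction is necessary.
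\end{abstract}

\tableofcontents

\section{Introduction}

Wind directions, animal headings and times of day are naturally recorded as points of the unit circle $\mathbb S^1$. Such observations are averaged by taking their mean in the plane and keeping its direction. The length of this mean, called the \emph{mean resultant length}, measures how well the direction is determined; see Mardia and Jupp~\cite{MJ}.

This note concerns the conditional version of that average. We observe independent copies $(X_i,\Theta_i)_{1\le i\le n}$ of a pair $(X,\Theta)\in\R\times\mathbb S^1$. The distribution function $F_X$ of $X$ is a known bijection from $\R$ onto $(0,1)$. The target is the mean direction $m(x)$ of $\Theta$ given $X=x$.

Di Marzio et al.~\cite{DPT} and Meil\'an-Vila et al.~\cite{MV} estimated $m$ by smoothing $\sin\Theta$ and $\cos\Theta$, and computed the asymptotic bias and variance. Nguyen, Pham Ngoc and Rivoirard~\cite{NPR} combined this construction with warping \cite{KP,CLS} and with the selection rule of Goldenshluger and Lepski~\cite{GL11}. Their main result, \cite[Theorem~3.6]{NPR}, gives the adaptive rate over H\"older classes. Its proof, the only one we know of, has two parts. The first follows Comte and Lacour~\cite{CL}: Bernstein's inequality is applied to two families of estimators, and a union bound over pairs of bandwidths yields an oracle inequality. The second transfers the result through the function $\Atan$. It controls the signs of the estimated coordinates and examines five configurations of the true ones, which leads to a constant $\delta$ defined by cases. The same constant appears in the later work of Nguyen and Pham Ngoc~\cite{NP} on errors in variables.

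\medskip
\textit{Our contributions.} We keep the estimator of \cite{NPR} and simplify both parts. The second part becomes one application of the triangle inequality in the plane, valid for every sample. In the first part we fix one bandwidth and regard each comparison made by the selection rule as a single empirical mean. One use of $e^z\le 1+z+z^2$ then suffices. There is no splitting of the penalty, no union bound over pairs and no appeal to an external concentration theorem. The outcome is Theorem~\ref{thm:upper}. Remark~\ref{rem:compare} compares it with the original statement and explains the misprint in the grid. We also give a short proof of the lower bound of \cite{NPR}.

The tools are classical. The planar inequality is a standard bound for normalized vectors, see Massera and Sch\"affer~\cite{MS} and Dunkl and Williams~\cite{DW}. Viewing the estimator as the projection of a Euclidean smoother is the extrinsic approach of Lin et al.~\cite{Lin}. Inequality~\eqref{eq:GL} is the usual argument of \cite{GL11}, also used in \cite{NPR}. A difference of two estimators is already treated as one random variable in the white noise analysis of \cite{GL08}. Working at a fixed bandwidth with a local bias bound is standard too; see for instance Bertin et al.~\cite{BFP}.

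\medskip
\textit{Plan.} Section~\ref{sec:proc} recalls the estimator and Section~\ref{sec:results} states the results. The proofs are in Section~\ref{sec:proofs}. That of the main theorem consists of Sections~\ref{sec:prelim}, \ref{sec:proofprop} and~\ref{sec:proofthm}, and uses no result of \cite{NPR}.

\medskip
\textit{Notations.} We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_p$ for the norm of $\mathbb L^p(\R)$, $*$ for convolution, and $\lfloor\beta\rfloor$ for the largest integer strictly below $\beta$. Put $e(\theta):=(\sin\theta,\cos\theta)$. For $z\in\R^2\setminus\{0\}$, $\Atan(z)$ is the angle in $[-\pi,\pi)$ such that
\begin{equation}\label{eq:polar}
z=|z|\,e(\Atan(z)).
\end{equation}
We give $\Atan(0)$ an arbitrary value, so that \eqref{eq:polar} holds for all $z$. All references to \cite{NPR} are to its arXiv version.

\section{The estimation procedure}\label{sec:proc}

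This section recalls the construction of \cite{NPR}. The point $x\in\R$ is fixed.

\subsection{The circular framework}

The loss is
\begin{equation}\label{eq:loss}
d_c(\theta,\theta'):=1-\cos(\theta-\theta')=\tfrac12\,|e(\theta)-e(\theta')|^2\le 2 .
\end{equation}
Let $a_1:=\sin$, $a_2:=\cos$ and $m_j(x):=\E[a_j(\Theta)\mid X=x]$. The regression function and the conditional mean resultant length at $x$ are
\[
m(x):=\Atan\big(m_1(x),m_2(x)\big),\qquad \rho:=\sqrt{m_1(x)^2+m_2(x)^2}\in[0,1].
\]

\subsection{Warping}

The variables $U_i:=F_X(X_i)$ are uniform on $(0,1)$. Set $u:=F_X(x)$ and $g_j:=m_j\circ F_X^{-1}$, so that $g_j(u)=m_j(x)$. A \emph{kernel} is a bounded measurable function $K$, supported in some interval $[-R,R]$, with $\int K=1$. With $K_h:=h^{-1}K(\cdot/h)$, define
\[
\wg_{j,h}:=\frac1n\sum_{i=1}^n a_j(\Theta_i)K_h(u-U_i),\qquad
\wg_{j,h,\eta}:=\frac1n\sum_{i=1}^n a_j(\Theta_i)(K_h*K_\eta)(u-U_i).
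\]
Note that $\wg_{j,h,\eta}=\wg_{j,\eta,h}$.

\subsection{Selection of the bandwidths}

For $n\ge3$ and a constant $\tau\ge1$, the grid of bandwidths is
\[
\Hn:=\Big\{h=\frac1k:\ k\in\mathbb N^*,\ \frac{\tau\log n}{n}<h\le\frac1{\log n}\Big\}.
\]
It has at most $n$ elements. Given tuning constants $c_{0,1},c_{0,2}>0$, let
\[
\sigma_j(h):=\|K\|_2\sqrt{\frac{c_{0,j}\log n}{nh}},\qquad
A_j(h):=\max_{\eta\in\Hn}\big\{|\wg_{j,h,\eta}-\wg_{j,\eta}|-\sigma_j(\eta)\big\}_+ .
\]
The bandwidth $\wh_j$ is a minimizer of $A_j+\sigma_j$ over $\Hn$, and the estimator is
\[
\wm(x):=\Atan\big(\wg_{1,\wh_1},\wg_{2,\wh_2}\big).
\]

\section{Theoretical results}\label{sec:results}

\subsection{Rates of convergence}

\begin{definition}
For $\beta,L>0$ and $l=\lfloor\beta\rfloor$, the class $\mathcal H(\beta,L)$ consists of the $l$ times differentiable functions $f:(0,1)\to\R$ with $|f^{(l)}(s)-f^{(l)}(t)|\le L|s-t|^{\beta-l}$ for all $s,t$. The associated rate is $\psi_n(\beta):=(\log n/n)^{\beta/(2\beta+1)}$.
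\end{definition}

\begin{assumption}\label{ass:main}
Let $\kappa:=\|K\|_\infty^2/\|K\|_2^2$. For $j=1,2$, we have $g_j\in\mathcal H(\beta_j,L_j)$, $\int y^kK(y)\,dy=0$ for $1\le k\le\lfloor\beta_j\rfloor$, and
\begin{equation}\label{eq:c0}
c_{0,j}\ge 9\,(1+\|K\|_1)^2\max\{1,\kappa/\tau\}.
\end{equation}
\end{assumption}

As the loss is bounded, we only need a truncated risk for each coordinate.

\begin{proposition}\label{prop:coord}
Under Assumption~\ref{ass:main}, there is $n_0$, depending only on $\beta_1,\beta_2,\tau,R$ and $u$, such that for $n\ge n_0$ and $j=1,2$,
\[
\E\Big[\min\big\{1,(\wg_{j,\wh_j}-g_j(u))^2\big\}\Big]\le C_j\,\psi_n^2(\beta_j),
\]
where $C_j$ depends only on $\beta_j,L_j,c_{0,j}$ and $K$.
\end{proposition}

The proof is in Section~\ref{sec:proofprop}. The main theorem is deduced from it in Section~\ref{sec:proofthm}.

\begin{thm}\label{thm:upper}
Suppose that Assumption~\ref{ass:main} holds and that $\rho>0$. Then, for $n\ge n_0$ and with $C:=2(C_1+C_2)$,
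\[
\E\big[d_c(\wm(x),m(x))\big]\le\frac{C}{\rho^2}\,\max\big\{\psi_n^2(\beta_1),\psi_n^2(\beta_2)\big\}.
\]
\end{thm}

\begin{remark}[Comparison with the original statement]\label{rem:compare}
Theorem~3.6 of \cite{NPR} assumes the same smoothness, at least as many vanishing moments, $\rho>0$, and
\begin{equation}\label{eq:c0NPR}
c_{0,j}\ge16(2+q)^2(1+\|K\|_1)^2\quad\text{for some }q\ge1 .
\end{equation}
Its bound has $\delta$ in place of $\rho$, where $\delta$ is the smallest nonzero number among $|m_1(x)|$ and $|m_2(x)|$. Since $\delta\le\rho$, our bound implies that one. The ratio $\delta/\rho$ tends to $0$ as $m(x)$ approaches a multiple of $\pi/2$. Moreover, our $n_0$ depends on neither $\delta$ nor $\rho$.

The grid is printed in \cite{NPR} with $\tau=\max\{1,1/\kappa\}$. However, the proof in \cite[Section~5.3]{NPR} uses $nh>\kappa\log n$, which corresponds to $\tau=\max\{1,\kappa\}$. Theorem~\ref{thm:upper} applies to both choices.
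\begin{itemize}
\item On the corrected grid, $\tau=\max\{1,\kappa\}$, condition \eqref{eq:c0NPR} implies \eqref{eq:c0} for every kernel. We recover the whole theorem, with $9$ in place of $16(2+q)^2\ge144$.
\item On the printed grid, \eqref{eq:c0NPR} implies \eqref{eq:c0} whenever $\kappa\le16(2+q)^2/9$, and in particular whenever $\kappa\le16$. The argument of \cite{NPR}, as written, covers $\kappa\le1$. For the remaining kernels the bound holds once $c_{0,j}$ is increased to satisfy \eqref{eq:c0}.
\end{itemize}
\end{remark}

The next proposition shows that the printed grid and \eqref{eq:c0NPR} cannot both be kept for all kernels. It plays no role in the proof of Theorem~\ref{thm:upper}.

\begin{proposition}\label{prop:counter}
Let $K=M\,\mathbf 1_{[-1/(2M),1/(2M)]}$ with $M\ge1$, $\tau=1$ and $c_{0,1}=c_{0,2}=576$. Let $\Theta$ be independent of $X$, with density proportional to $\exp(\cos\theta)$. If $M$ is a large enough constant, then $\E[d_c(\wm(x),m(x))]\ge n^{-1/2}$ for all large $n$.
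\end{proposition}

In this example $\kappa=M$, so the grid is the printed one. Condition \eqref{eq:c0NPR} holds with $q=1$, and $g_1=0$ and $g_2>0$ are constant. With $\beta_1=\beta_2=1$, the uncorrected statement would give a risk $O((\log n/n)^{2/3})$.

\subsection{Lower bound}

In this subsection we adopt the setting of \cite[Section~3.2]{NPR}. Here $x\in[0,1]$, $X$ has a density on $[0,1]$ bounded by $\mu_0$, and $\Theta=m(X)+\zeta \pmod{2\pi}$. The centered angle $\zeta$ is independent of $X$, and its density satisfies, for some $p_*,\theta_0>0$,
\begin{equation}\label{eq:KL}
\int p_\zeta(t)\log\frac{p_\zeta(t)}{p_\zeta(t+\theta)}\,dt\le p_*\theta^2\qquad\text{for }|\theta|\le\theta_0 .
\end{equation}
With $l=\lfloor\beta\rfloor$, let $\tilde\Sigma(\beta,L)$ be the class of $l$ times differentiable $f:[0,1]\to\mathbb S^1$ such that $d_c(f^{(l)}(s),f^{(l)}(t))^{1/2}\le L|s-t|^{\beta-l}$ for all $s,t$. The following is \cite[Theorem~3.11]{NPR}.

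\begin{thm}\label{thm:lower}
For $\beta,L>0$ there is $\tilde c>0$, depending only on $\beta,L,p_*$ and $\mu_0$, such that for all large $n$ and every estimator $T_n$,
\[
\sup_{m\in\tilde\Sigma(\beta,L)}\E\big[d_c(T_n,m(x))\big]\ge\tilde c\,n^{-2\beta/(2\beta+1)} .
\]
\end{thm}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary results}\label{sec:prelim}

Fix $j$, drop it from the notation, and extend $g$ by $0$ outside $(0,1)$. For a bounded, compactly supported function $W$, put
\[
S(W):=\frac1n\sum_{i=1}^n a(\Theta_i)W(u-U_i).
\]
Since $U_i$ is uniform, $\E[a(\Theta_i)\mid U_i]=g(U_i)$ and $|a|\le1$, we have
\begin{equation}\label{eq:moments}
\E S(W)=(W*g)(u),\qquad \E\big[a(\Theta_i)^2W(u-U_i)^2\big]\le\|W\|_2^2 .
\end{equation}

If $[t-Rh,t+Rh]\subset(0,1)$, then under Assumption~\ref{ass:main}
\begin{equation}\label{eq:bias}
|(K_h*g)(t)-g(t)|\le b(h):=Lh^\beta\int|y|^\beta|K(y)|\,dy .
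\end{equation}
Indeed, for $|y|\le R$, Taylor's formula shows that $g(t-hy)$ is within $L|hy|^\beta$ of a polynomial in $y$ of degree at most $\lfloor\beta\rfloor$ with constant term $g(t)$. This polynomial integrates to $g(t)$ against $K$.

Finally, for any $h\in\Hn$, the symmetry $\wg_{h,\wh}=\wg_{\wh,h}$ and the definitions of $A$ and $\wh$ give
\begin{equation}\label{eq:GL}
\begin{split}
|\wg_{\wh}-\wg_h|&\le|\wg_{\wh}-\wg_{h,\wh}|+|\wg_{\wh,h}-\wg_h|\\
&\le A(h)+\sigma(\wh)+A(\wh)+\sigma(h)\le2A(h)+2\sigma(h).
\end{split}
\end{equation}

\subsection{Proofs of main results}

\subsubsection{Proof of Proposition~\ref{prop:coord}}\label{sec:proofprop}

Fix $h:=1/\lceil(n/\log n)^{1/(2\beta+1)}\rceil$. Choose $n_0\ge3$ so that $h\in\Hn$ and $2R/\log n<\min\{u,1-u\}$ for all $n\ge n_0$ and both values of $j$. We claim that
\begin{equation}\label{eq:claim}
\PP\big(A(h)>\|K\|_1\,b(h)\big)\le 2/n .
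\end{equation}

For $\eta\in\Hn$, we have $\wg_{h,\eta}-\wg_\eta=S(W_\eta)$ with $W_\eta:=K_h*K_\eta-K_\eta$. By \eqref{eq:moments}, and \eqref{eq:bias} applied for $|t-u|\le R\eta$,
\[
|\E S(W_\eta)|=\big|\big(K_\eta*(K_h*g-g)\big)(u)\big|\le\|K\|_1\,b(h).
\]
Set
\[
Z_i:=\frac{3\log n}{n\,\sigma(\eta)}\,a(\Theta_i)W_\eta(u-U_i).
\]
Young's inequality gives $\|W_\eta\|_p\le(1+\|K\|_1)\|K_\eta\|_p$ for $p=2,\infty$. Hence, by \eqref{eq:moments}, \eqref{eq:c0} and $n\eta>\tau\log n$,
\[
n\,\E Z_i^2\le\frac{9(1+\|K\|_1)^2}{c_0}\log n\le\log n,
\qquad
Z_i^2\le\frac{9(1+\|K\|_1)^2}{c_0}\cdot\frac{\kappa\log n}{n\eta}\le1 .
\]
Since $\exp(z)\le1+z+z^2$ on $[-1,1]$, we get $\E\exp(\pm Z_i)\le\exp(\pm\E Z_i+\E Z_i^2)$. By independence, $\E\exp\big(\pm\sum_i(Z_i-\E Z_i)\big)\le n$, and Markov's inequality yields
\[
\PP\big(|S(W_\eta)-\E S(W_\eta)|>\sigma(\eta)\big)=\PP\Big(\Big|\sum_{i=1}^n(Z_i-\E Z_i)\Big|>3\log n\Big)\le\frac2{n^2}.
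\]
A union bound over the at most $n$ values of $\eta$ proves \eqref{eq:claim}.

By \eqref{eq:moments} and \eqref{eq:bias}, $\E(\wg_h-g(u))^2\le b(h)^2+\|K\|_2^2/(nh)\le b(h)^2+\sigma(h)^2$. Together with \eqref{eq:GL} and \eqref{eq:claim}, this gives
\[
\E\Big[\min\big\{1,(\wg_{\wh}-g(u))^2\big\}\Big]\le\frac2n+8\big(\|K\|_1b(h)+\sigma(h)\big)^2+2\big(b(h)^2+\sigma(h)^2\big).
\]
The result follows because $h^\beta\le\psi_n(\beta)$ and $1/n\le\log n/(nh)\le2\psi_n^2(\beta)$. \qed

\subsubsection{Proof of Theorem~\ref{thm:upper}}\label{sec:proofthm}

Let $z:=(g_1(u),g_2(u))$ and $\widehat z:=(\wg_{1,\wh_1},\wg_{2,\wh_2})$. By \eqref{eq:polar}, $z=\rho\,e(m(x))$ and $\widehat z=|\widehat z|\,e(\wm(x))$. Therefore
\begin{equation}\label{eq:geom}
\rho\,\big|e(\wm(x))-e(m(x))\big|=\big|(|z|-|\widehat z|)\,e(\wm(x))+\widehat z-z\big|\le2\,|\widehat z-z| .
\end{equation}
By \eqref{eq:loss} and $\rho\le1$,
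\[
d_c(\wm(x),m(x))\le2\min\Big\{1,\frac{|\widehat z-z|^2}{\rho^2}\Big\}\le\frac2{\rho^2}\sum_{j=1}^2\min\big\{1,(\wg_{j,\wh_j}-g_j(u))^2\big\}.
\]
Take expectations and apply Proposition~\ref{prop:coord}. \qed

\subsection{Proofs of complementary results}

\subsubsection{Proof of Proposition~\ref{prop:counter}}

Here $m(x)=0$, so the loss is at least $1$ whenever $\wg_{2,\wh_2}<0$. We take $j=2$ and drop this index. Let $h:=\min\Hn$ and $w:=h/M$. Then $nw\sim(\log n)/M$, $\sigma(h)\le24\sqrt M$ and $K_h=w^{-1}\mathbf 1_{[-w/2,w/2]}$. For $\eta\in\Hn$ and $s:=\eta/M\ge w$, the value $(K_h*K_\eta)(t)$ is $(sw)^{-1}$ times the length of $[t-w/2,t+w/2]\cap[-s/2,s/2]$. Thus $W_\eta=K_h*K_\eta-K_\eta$ satisfies
\begin{equation}\label{eq:box}
|W_\eta|\le s^{-1}\mathbf 1_{[-s,s]},\qquad |W_\eta(t)|\le\frac1{4w}\quad\text{for }|t|\le w/4 .
\end{equation}

Call an observation \emph{marked} if $|U_i-u|\le w/4$ and $\cos\Theta_i\le-1/2$. For large $n$ this has probability $p=p_0w/2$, where $p_0:=\PP(\cos\Theta\le-1/2)>0$. Let $E$ be the event that exactly $N:=\lceil300\sqrt M\,nw\rceil$ observations are marked. Then
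\[
\PP(E)\ge\Big(\frac{np}N\Big)^N(1-p)^n=n^{-\gamma_M+o(1)},\qquad
\gamma_M:=\frac{300}{\sqrt M}\log\frac{600\sqrt M}{p_0}+\frac{p_0}{2M}.
\]
On $E$, the marked observations contribute an amount $-T$ to $\wg_h$, with $T\ge N/(2nw)\ge150\sqrt M$. By \eqref{eq:box}, they contribute at most $T/4$ in absolute value to each $S(W_\eta)$.

For $s\ge w$, let $N(s)$ be the number of unmarked observations with $|U_i-u|\le s$. Given $E$, it is binomial with mean at most $2ns$, so Chebyshev's inequality gives $\PP(N(s)>4ns\mid E)\le1/(2ns)$. Sum this over $s=2^kw$, $k\ge0$, and use the monotonicity of $N(\cdot)$. With conditional probability at least $1-1/(nw)=1-o(1)$, we get $N(s)\le8ns$ for all $s\ge w$.

In that case the unmarked observations contribute at most $8$ in absolute value to $\wg_h$ and to each $S(W_\eta)$. Hence $\wg_h\le-T+8$ and $A(h)\le T/4+8$, and \eqref{eq:GL} gives
\[
\wg_{\wh}\le-T/2+24+48\sqrt M<0 .
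\]
The risk is therefore at least $n^{-\gamma_M+o(1)}$. It remains to choose $M$ with $\gamma_M<1/2$. \qed

\subsubsection{Proof of Theorem~\ref{thm:lower}}

We use Le Cam's two-point method, with the usual hypotheses of \cite[Section~2.5]{Tsy} as in \cite{NPR}. Working with the Hellinger affinity of the joint laws avoids the reduction to tests and the conditioning on the design.

Fix a smooth compactly supported $\varphi$ with $\varphi(0)>0$ and $|\varphi^{(l)}(s)-\varphi^{(l)}(t)|\le|s-t|^{\beta-l}$ on $\R$; a small multiple of a bump function will do. Let $h:=n^{-1/(2\beta+1)}$, $f_0:=0$ and $f_1:=Lh^\beta\varphi((\cdot-x)/h)$. For large $n$ we have $\|f_1\|_\infty\le\min\{1,\theta_0\}$. Both functions belong to $\tilde\Sigma(\beta,L)$, because $d_c(\theta,\theta')^{1/2}\le|\theta-\theta'|$.

Let $P_k$ be the law of the sample and $r_k$ the risk of $T_n$ when $m=f_k$. By \eqref{eq:KL}, the Kullback--Leibler divergence satisfies
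\[
\mathrm{KL}(P_0,P_1)\le np_*\,\E f_1(X)^2\le p_*\mu_0L^2\|\varphi\|_2^2=:\alpha .
\]
Jensen's inequality then gives $\int\sqrt{dP_0\,dP_1}\ge\exp(-\alpha/2)$. By \eqref{eq:loss}, $\sqrt{d_c}$ satisfies the triangle inequality. With the Cauchy--Schwarz inequality, we obtain
\[
\exp(-\alpha/2)\sqrt{d_c(0,f_1(x))}\le\int\Big(\sqrt{d_c(T_n,0)}+\sqrt{d_c(T_n,f_1(x))}\Big)\sqrt{dP_0\,dP_1}\le\sqrt{r_0}+\sqrt{r_1}.
\]
Since $d_c(0,\theta)\ge2\theta^2/\pi^2$ for $|\theta|\le\pi$, it follows that $\max\{r_0,r_1\}\ge\tilde c\,h^{2\beta}$, with $\tilde c:=\exp(-\alpha)L^2\varphi(0)^2/(2\pi^2)$. \qed

\section{Conclusion}

The circle enters the upper bound only through \eqref{eq:geom}, which holds in any Euclidean space. The proof of Proposition~\ref{prop:coord} applies to any response with values in $[-1,1]$. The argument therefore extends to a response $Y\in\mathbb S^{d-1}$ with a real predictor, a question raised in the conclusion of \cite{NPR}. One estimates each coordinate of $z=\E[Y\mid X=x]\ne0$ as in Section~\ref{sec:proc}, and normalizes the resulting vector to obtain $\wm(x)$. If Assumption~\ref{ass:main} holds for $j=1,\dots,d$, the same lines give, for large $n$,
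\[
\E\big[1-\langle\wm(x),z/|z|\rangle\big]\le\frac2{|z|^2}\sum_{j=1}^dC_j\,\psi_n^2(\beta_j).
\]
As in the original theorem, $F_X$ is assumed known. We have not studied its replacement by the empirical distribution function.

\end{document}
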